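# Do Conservative Beliefs Converge? A Sharp Condition in Misspecified Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conservative Bayesian eventually forecasts with the best mixture of his candidate distributions, but many beliefs may produce that forecast. We show that the beliefs themselves converge, in every finite model, if the cubes of the updating weights are summable, and we locate the limit. The condition is sharp: whenever it fails, some ordering of the weights makes beliefs oscillate forever.

## 1. Introduction

People often move their beliefs less than Bayes' rule prescribes (Phillips and Edwards, 1966; Benjamin, 2019). Bervoets, Faure and Renou (2025), henceforth BFR, show that this can be an advantage when the agent's model is wrong. Their agent follows the rule

$$\text{new belief}=(1-\gamma_n)\times\text{old belief}+\gamma_n\times\text{Bayesian posterior},$$

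with vanishing weights $\gamma_n$. His forecast converges to the best *mixture* of his candidate distributions, whereas a Bayesian settles on the best single candidate.

This does not tell us what the agent comes to believe. When there are more states than possible observations, a whole polytope of beliefs can produce the best forecast. The main theorem of BFR places the limit points of the beliefs in that polytope. It does not say whether there is a limit, or where it lies. Yet this is what matters to an agent whose payoff depends on the state.

Our main result, Theorem 1, states that beliefs converge almost surely whenever $\sum_n\gamma_n^3<\infty$. It requires no identification, no genericity and no monotonicity of the weights. It also locates the limit. If $\sum_n\gamma_n^2<\infty$, the agent keeps every state that appears in some best-fitting belief. If $\sum_n\gamma_n^2=\infty$, he keeps exactly the states that appear in the best-fitting beliefs under which observations are *least informative*.

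The intuition is as follows. Updating multiplies the probability of each state by a random factor. Among beliefs with the same forecast, the first-order effects of these factors cancel. What remains is a penalty of order $\gamma_n^2$ on states whose factor is volatile. This penalty selects among best-fitting beliefs. If it leaves a tie, the tie is disturbed by terms of order $\gamma_n^3$.

Mathematically, the difficulty is that the disturbance is proportional to $\gamma_n^2$ times the forecast error. That error is typically of order $\sqrt{\gamma_n}$, so absolute bounds are too crude and we must exploit cancellations. Moreover, the force that corrects forecast errors degenerates as some probabilities approach zero. Our estimates are therefore uniform up to the boundary of the simplex.

We then show that the condition cannot be relaxed. Theorem 2 exhibits a model with three observations and four states in which, whenever $\sum_n\gamma_n^3=\infty$, some ordering of the weights makes beliefs sweep an entire segment forever. The same happens with weights that stay within one percent of $n^{-1/3}$. Thus the assumptions of BFR do not imply that beliefs converge.

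For an illustration, suppose that a coin is fair, but the agent thinks that its probability of heads is $1/4$, $1/3$ or $3/4$. With $\gamma_n=1/n$, he forecasts correctly in the limit and never discards any of the three values. With $\gamma_n=1/\sqrt n$, he also forecasts correctly, but his beliefs converge to $(0,3/5,2/5)$, whatever his prior.

Besides BFR, the closest work is the statistical literature on predictive recursion, in particular Martin and Tokdar (2009) and Martin (2012). There, convergence of beliefs is deduced from uniqueness of the best-fitting belief. Section 5 gives details.

## 2. The Problem

The set $X$ of observations and the set $\Theta$ of states are finite. Observations $x_1,x_2,\dots$ are independent with law $p^*$. The agent's model $\mathcal P=\{p_\theta:\theta\in\Theta\}$ need not contain $p^*$. We call $(\mathcal P,p^*)$ the *environment*. The distributions $p^*$, $p_\theta$ and the prior $q_0\in\Delta(\Theta)$ all have full support. Beliefs evolve according to

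$$q_n=(1-\gamma_n)q_{n-1}+\gamma_nB(q_{n-1},x_n),\qquad B_\theta(q,x)=\frac{q_\theta p_\theta(x)}{\sum_{\theta'}q_{\theta'}p_{\theta'}(x)}.\tag{C-Bay}$$

The weights $\gamma_n\in(0,1]$ are deterministic. Throughout, we maintain the assumption of BFR:

$$\sum_n\gamma_n=\infty,\qquad \sum_ne^{-c/\gamma_n}<\infty\quad\text{for all }c>0.\tag{W}$$

This assumption does not depend on the order of the weights. Its second half is implied by $\sum_n\gamma_n^3<\infty$.

Let $\bar p$ be the unique maximizer of $\sum_xp^*(x)\log p(x)$ over the convex hull $\operatorname{co}\mathcal P$. The set of *best-fitting beliefs* is the polytope

$$C^*=\Big\{q\in\Delta(\Theta):\sum_\theta q_\theta p_\theta=\bar p\Big\}.$$

Write $\mathcal L$ for the random set of limit points of $(q_n)$. Theorem 1 of BFR states that $\mathcal L\subseteq C^*$ almost surely. We reprove it in Lemma 2, because we need an inequality from that proof.

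## 3. Underreaction and Long-Run Beliefs

Define

$$u_\theta=\frac{p_\theta}{\bar p}-1,\qquad \chi_\theta=\sum_xp^*(x)u_\theta(x)^2,\qquad D=\arg\min_{q\in C^*}\,q\cdot\chi .$$

For $q\in C^*$, the posterior is $B_\theta(q,x)=q_\theta(1+u_\theta(x))$. Hence $q\cdot\chi$ is the expected chi-square divergence of the posterior from $q$. In words, $D$ is the face of $C^*$ on which an observation moves beliefs the least.

Let $\Gamma_n=\sum_{j\le n}\gamma_j^2$. Let $N=\{v\in\mathbb R^\Theta:\sum_\theta v_\theta p_\theta=0\}$ be the space of changes in beliefs that leave the forecast unchanged. We begin with a simple refinement of the theorem of BFR.

**Proposition 1.** *If $\sum_n\gamma_n^2=\infty$, then $\mathcal L\subseteq D$ almost surely.*

If $D$ is a singleton, this already gives convergence. Our main result needs no such assumption.

**Theorem 1.** *Assume $\sum_n\gamma_n^3<\infty$. In every environment and for every prior, almost surely:*

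1. *The beliefs $q_n$ converge.*
2. *The limit lies in the relative interior of $C^*$ if $\sum_n\gamma_n^2<\infty$, and in the relative interior of $D$ otherwise.*
3. *For every $v\in N$, the sequence $v\cdot\log q_n+\frac12\Gamma_n\,v\cdot\chi$ has a finite limit.*

The square-summable case is easy. The substance of the theorem is the case $\sum_n\gamma_n^2=\infty$.

**Example 1.** The coin of the introduction is Example 3 of BFR. Here $C^*$ is the segment from $(1/2,0,1/2)$ to $(0,3/5,2/5)$, and $\chi=(1/4,1/9,1/4)$. Hence $D=\{(0,3/5,2/5)\}$. The vector $v=(5,-6,1)$ lies in $N$ and $v\cdot\chi=5/6$. With $\gamma_n=n^{-1/2}$, part 3 shows that $n^{1/12}q_{n,1}$ has a positive finite limit.

**Example 2.** Ties arise naturally in symmetric models. Let $X=\Theta=\{-1,1\}^2$, let $p^*$ be uniform, and let $p_\theta(x)=\frac14\big(1+\frac13\theta_1x_1+\frac13\theta_2x_2\big)$. All $\chi_\theta$ are equal, and $D=C^*$ consists of the beliefs with uniform marginals. Under the assumption of Theorem 1, the agent settles on a correlation between $\theta_1$ and $\theta_2$ that lies strictly between $-1$ and $1$.

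We now turn to the converse.

**Theorem 2.** *Fix $t\in(0,1)$. There is an environment with three observations and four states, in which $p^*\in\operatorname{co}\mathcal P$ and $C^*$ is a nondegenerate segment, with the following property. Let $(\beta_n)$ in $(0,1]$ satisfy* (W) *and $\sum_n\beta_n^3=\infty$, and fix a prior.*

1. *For some rearrangement $(\gamma_n)$ of $(\beta_n)$, we have $\mathcal L=C^*$ almost surely.*
2. *If $(\beta_n)$ is nonincreasing, the same holds for some deterministic sequence with $\gamma_n\in\{\beta_n,t\beta_n\}$ for all $n$.*

Write $\gamma_n\asymp\beta_n$ if the ratio is bounded away from zero and infinity. The two theorems combine into an exact characterization.

**Corollary 1.** *Let $(\beta_n)$ in $(0,1]$ satisfy* (W)*. Beliefs converge almost surely for every environment, every prior and every rearrangement of $(\beta_n)$ if, and only if, $\sum_n\beta_n^3<\infty$. If $(\beta_n)$ is nonincreasing, the same condition is necessary and sufficient for convergence for every environment, every prior and all weights $\gamma_n\asymp\beta_n$.*

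For weights $\gamma_n\asymp n^{-\alpha}$, there are three regimes.

| Range | Long-run beliefs |
|---|---|
| $1/2<\alpha\le1$ | converge to a point in the relative interior of $C^*$ |
| $1/3<\alpha\le1/2$ | converge to a point in the relative interior of $D$ |
| $0<\alpha\le1/3$ | accumulate in $D$, and may fail to converge |

## 4. Discussion

### 4.1 Learning the True State

Suppose that $p^*=p_{\theta^*}$ and that the $p_\theta$ are distinct. Then $\chi_{\theta^*}=0<\chi_\theta$ for $\theta\ne\theta^*$, so $D=\{\delta_{\theta^*}\}$. Proposition 1 and Theorem 1 give the following.

**Corollary 2.** *In this case, $q_n\to\delta_{\theta^*}$ almost surely if $\sum_n\gamma_n^2=\infty$ or $p_{\theta^*}\notin\operatorname{co}\{p_\theta:\theta\neq\theta^*\}$. Otherwise, $q_n$ converges almost surely to a nondegenerate belief.*

BFR suggest reading a failure to converge to a point mass as evidence of misspecification. Corollary 2 shows that this inference is valid for all models with distinct candidates exactly when $\sum_n\gamma_n^2=\infty$. It can fail for $\gamma_n=1/n$.

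### 4.2 The Prior

Let $\hat q_0$ minimize the Kullback–Leibler divergence $\mathrm{KL}(\lambda\|q_0)$ over $\lambda\in C^*$. With square-summable weights, equation (7) below shows that each coordinate of the limit is within a factor $\exp(O(\sum_n\gamma_n^2))$ of the corresponding coordinate of $\hat q_0$. Thus every point of $C^*$ can be approximated by a limit belief, for a suitable prior and suitable weights.

### 4.3 Monotone Weights

The weights constructed in Theorem 2 are not monotone. One case therefore remains unsettled: the weights are exactly nonincreasing, $\sum_n\gamma_n^3=\infty$, and $D$ is not a singleton. In that case, we prove $\mathcal L\subseteq D$ but neither prove nor disprove convergence. Theorem 2 shows that a proof of convergence would have to use more than the order of magnitude of the weights.

## 5. Literature

Berk (1966) studies Bayesian learning in misspecified models. Epstein, Noor and Sandroni (2010) study the forecasts of an underreacting agent with a correct model. BFR combine the two departures. They obtain convergence to a point only under assumptions that make $C^*$ a singleton.

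In statistics, (C-Bay) is the quasi-Bayes procedure of Smith and Makov (1978) and the predictive recursion of Newton (2002). Martin and Ghosh (2008), Martin and Tokdar (2009), Martin (2012) and Dixit and Martin (2021) prove consistency results, several of them for misspecified models or for more general spaces than ours. Their conclusions about the beliefs rest on identifiability. Fortini and Petrone (2020) obtain convergence of beliefs when observations are drawn from the agent's own forecasts, in which case beliefs are a martingale. Orseau, Lattimore and Legg (2017) bound the regret of the rule on arbitrary data. With a constant weight, the rule also describes the wealth shares of fractional Kelly bettors; see Kets, Pennock, Sethi and Shah (2014) on the survival of heterogeneous beliefs.

Several of our tools are borrowed. The mean dynamics conserve $v\cdot\log q$ for $v\in N$, as in the implicit bias of mirror descent (Gunasekar, Lee, Soudry and Srebro, 2018). Second-order drift along a manifold of equilibria appears in Katzenberger (1991) and Li, Wang and Arora (2022). When $p^*\in\operatorname{co}\mathcal P$, the program defining $D$ is the one that characterizes Delaunay cells (Rajan, 1994). We use the information projection of Csiszár (1975), and the uniform boundedness of weighted least squares (Stewart, 1989; Ben-Tal and Teboulle, 1990). Distances to sublevel sets, which appear in Lemma 3, are used in last-iterate analyses such as Beretta, Cesari, Colomboni and Paudice (2026). Lemma 4 adapts the Poisson-equation method of stochastic approximation (Benveniste, Métivier and Priouret, 1990).

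## 6. Proofs

We first project beliefs on $C^*$ and show that the divergence $\Lambda_n$ from the projection vanishes. This yields Proposition 1. For Theorem 1, we show that $\sum_n\gamma_n\Lambda_{n-1}^2<\infty$, and then that the forecast errors, weighted by $\gamma_n^2$, form a convergent series. For Theorem 2, we compute the third-order drift in an example and show that the arrangement of the weights determines its sign.

### 6.1 Preliminaries

Equip $\mathbb R^X$ with $\langle f,g\rangle=\sum_xp^*(x)f(x)g(x)$ and the associated norm $\|\cdot\|$. Put $E^*f=\langle f,\mathbf 1\rangle$. On $\mathbb R^\Theta$, $|\cdot|$ is the maximum norm. Unless stated otherwise, constants in $\lesssim$ and $O(\cdot)$ depend only on the environment, and on $v$ when some $v\in N$ is fixed. We write $\mathbb E_n$ for expectation given $x_1,\dots,x_n$, and $\nu_n$ for uniformly bounded martingale differences, which may change from line to line.

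We use two standard facts.

**(M)** Let $c_n$ be deterministic. If $\sum_n c_n^2<\infty$, then $\sum_n c_n\nu_n$ converges almost surely. If $c_n^2\le b_n$, where $b_n$ is deterministic and bounded with $\sum_n b_n=\infty$, then $\sum_{j\le n}c_j\nu_j=o(\sum_{j\le n}b_j)$ almost surely.

**(RS)** (Robbins and Siegmund, 1971.) Let $Z_n,a_n,b_n\ge0$ be adapted and integrable, with $\mathbb E_{n-1}Z_n\le Z_{n-1}-a_{n-1}+b_{n-1}$. If $\sum_n b_n<\infty$ almost surely, then $\sum_n a_n<\infty$ almost surely.

**The forecast error.** Put $m(q)=\sum_\theta q_\theta u_\theta$ and $m_n=m(q_n)$. Then $C^*=\{m=0\}$, and $1+m$ is bounded away from zero and infinity. Let $\Theta^*$ be the union of the supports of the beliefs in $C^*$. Optimality of $\bar p$ gives $E^*u_\theta\le0$ for all $\theta$. Averaging over a belief in $C^*$ with support $\Theta^*$ shows that equality holds on $\Theta^*$.

The rule (C-Bay) reads

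$$q_{n,\theta}=q_{n-1,\theta}(1+\gamma_nd_{n,\theta}),\qquad d_{n,\theta}=\frac{u_\theta(x_n)-m_{n-1}(x_n)}{1+m_{n-1}(x_n)}.$$

The factors $1+\gamma_nd_{n,\theta}$ stay in a fixed compact subset of $(0,\infty)$, so expansions of their logarithms are uniform.

For $v\in N$, we have $\sum_\theta v_\theta=0$ and $\sum_\theta v_\theta u_\theta=0$. Put $a_v=\sum_\theta v_\theta u_\theta^2$, so that $E^*a_v=v\cdot\chi$. The first-order term cancels, leaving

$$v\cdot(\log q_n-\log q_{n-1})=-\frac{\gamma_n^2}{2}\,\frac{a_v(x_n)}{(1+m_{n-1}(x_n))^2}+\frac{\gamma_n^3}{3}\sum_\theta v_\theta d_{n,\theta}^3+O(\gamma_n^4).\tag{1}$$

**The projection.** For $q$ with full support, let $\Lambda(q)=\min_{\lambda\in C^*}\mathrm{KL}(\lambda\|q)$, and let $\hat q$ be the unique minimizer. Its support is $\Theta^*$, because entropy has infinite slope at zero. Let $W$ be the span of $\{u_\theta:\theta\in\Theta^*\}$, and let $P$ be the orthogonal projection on $W$. Note that $P\mathbf 1=0$.

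The Lagrange conditions give a unique $\eta(q)\in W$ such that

$$q_\theta=\hat q_\theta\exp(y_\theta-\Lambda),\qquad y_\theta=\langle u_\theta,\eta\rangle,\qquad\theta\in\Theta^*.\tag{2}$$

Put $\varphi(y)=e^y-1-y\geq 0$. Summing (2) and using $\sum_\theta\hat q_\theta y_\theta=0$, we get

$$\Lambda=\log\Big(1+\sum_{\theta\in\Theta^*}\hat q_\theta\varphi(y_\theta)\Big)+\log\Big(1+\frac{q(\Theta\setminus\Theta^*)}{q(\Theta^*)}\Big).\tag{3}$$

We write $\Lambda_n,\hat q_n,\eta_n$ for the values at $q_n$.

**Tilting.** For $\zeta\in\mathbb R^\Theta$, let $q\oplus\zeta$ be the belief proportional to $(q_\theta e^{\zeta_\theta})_\theta$. For $\omega\in\mathbb R^X$, put $U\omega=(\langle u_\theta,\omega\rangle)_\theta$ and $\psi_q(\omega)=\log\sum_\theta q_\theta e^{\langle u_\theta,\omega\rangle}$. The function $\psi_q$ is convex, with gradient $m(q\oplus U\omega)$ and uniformly bounded Hessian. Since $\lambda\cdot U\omega=0$ for $\lambda\in C^*$,

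$$\widehat{q\oplus U\omega}=\hat q,\qquad\eta(q\oplus U\omega)=\eta(q)+P\omega,\qquad\Lambda(q\oplus U\omega)=\Lambda(q)+\psi_q(\omega).\tag{4}$$

Let $\xi_n=\mathbf 1_{\{x_n\}}/[p^*(x_n)(1+m_{n-1}(x_n))]\in\mathbb R^X$. Then $U\xi_n$ differs from $d_n$ by a vector that is constant in $\theta$. Therefore

$$q_n=q_{n-1}\oplus(\gamma_nU\xi_n+\rho_n),\qquad|\rho_n|\lesssim\gamma_n^2,\qquad\mathbb E_{n-1}\xi_n=\mathbf 1-m_{n-1}+O(\|m_{n-1}\|^2).\tag{5}$$

**Lemma 1.** *Uniformly over beliefs $q$ with full support:*

*(a) $\min(\Lambda(q),1)\lesssim\|m(q)\|\lesssim\sqrt{\Lambda(q)}$.*

*(b) Replacing $q$ by $q\oplus\zeta$ changes $\eta$, and $\log\hat q_\theta$ for $\theta\in\Theta^*$, by $O(|\zeta|)$.*

**Proof.** (a) The upper bound follows from $m(q)=\sum_\theta(q_\theta-\hat q_\theta)u_\theta$ and Pinsker's inequality.

For the lower bound, choose $\mu$ with the largest total mass $\bar\mu$ subject to $0\le\mu\le q$ and $\sum_\theta\mu_\theta u_\theta=0$. By maximality, the convex hull of the $u_\theta$ with $q_\theta>\mu_\theta$ does not contain zero. There are finitely many such hulls, so

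$$\|m(q)\|=\Big\|\sum_\theta(q_\theta-\mu_\theta)u_\theta\Big\|\gtrsim1-\bar\mu .$$

If $\bar\mu>0$, then $\mu/\bar\mu\in C^*$ and $\mathrm{KL}(\mu/\bar\mu\,\|\,q)\le-\log\bar\mu$. In all cases $\bar\mu\le e^{-\Lambda}$, which gives the bound.

(b) The vectors $\tilde u_\theta=(1,u_\theta)$, $\theta\in\Theta^*$, span $\mathbb R\times W$. By (2), the projection of $q\oplus s\zeta$ has coordinates

$$\hat q^s_\theta=q_\theta\exp(s\zeta_\theta-\tilde u_\theta\cdot z^s),$$

where $z^s\in\mathbb R\times W$ has second component $\eta(q\oplus s\zeta)$ and solves $\sum_\theta\hat q^s_\theta\tilde u_\theta=(1,0)$. By the implicit function theorem, $z^s$ is smooth in $s$, and

$$\sum_\theta\hat q_\theta^s(\zeta_\theta-\tilde u_\theta\cdot\dot z^s)\,\tilde u_\theta=0.$$

These are the normal equations of a weighted least squares problem. For $J\subseteq\Theta^*$, let $\tilde U_J$ be the matrix with rows $\tilde u_\theta$, $\theta\in J$. By Cramer's rule and the Cauchy–Binet formula, $\dot z^s$ is a convex combination of the vectors $\tilde U_J^{-1}\zeta_J$ over the invertible $\tilde U_J$, with weights proportional to $\det(\tilde U_J)^2\prod_{\theta\in J}\hat q^s_\theta$. Hence $\dot z^s=O(|\zeta|)$, whatever $\hat q^s$ is. Integrate over $s\in[0,1]$. ∎

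**Lemma 2.** *Almost surely, $\Lambda_n\to0$. Hence $m_n\to0$ and $\mathcal L\subseteq C^*$.*

**Proof.** Since $\Lambda_n\le\mathrm{KL}(\hat q_{n-1}\|q_n)$,

$$\Lambda_n\le\Lambda_{n-1}-\sum_\theta\hat q_{n-1,\theta}\log(1+\gamma_nd_{n,\theta})\le\Lambda_{n-1}+\gamma_n\frac{m_{n-1}(x_n)}{1+m_{n-1}(x_n)}+O(\gamma_n^2).\tag{6}$$

The last fraction equals $-G_{n-1}+\nu_n$, where

$$G_n=-E^*m_n+E^*\frac{m_n^2}{1+m_n}\gtrsim\|m_n\|^2 .$$

We control the noise as in Benaïm (1999). Cut the dates into consecutive blocks of total weight between $1$ and $2$. By Azuma's maximal inequality, the partial sums of $\gamma_j\nu_j$ within a block $I$ exceed $\epsilon$ in absolute value with probability at most $2\exp(-c\epsilon^2/\max_{j\in I}\gamma_j)$, for some $c>0$. These probabilities are summable by (W). So, almost surely, for each $\epsilon>0$, all large $i$ and all $n>i$,

$$\Lambda_n\le\Lambda_i+\epsilon-\sum_{i<j\le n}\gamma_j(G_{j-1}-\epsilon).$$

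Fix $\delta\in(0,1)$. By Lemma 1(a), we can choose $\epsilon<\delta$ so that $G_j\ge2\epsilon$ whenever $\Lambda_j\ge\delta$. Since $\sum_j\gamma_j=\infty$, the sequence $\Lambda_n$ falls below $\delta$ infinitely often. By (6), a late excursion above $\delta$ starts at a level at most $\delta+o(1)$, and by the last display it rises by at most $\epsilon$. Thus $\limsup_n\Lambda_n\le2\delta$, and $\delta$ is arbitrary. ∎

We record two consequences for later use. By (6) and Lemma 1(a), $\Lambda_n\lesssim\Lambda_{n-1}+\gamma_n^2$. By (4), (5) and Lemma 1(b),

$$\hat q_{n,\theta}=\hat q_{n-1,\theta}\exp(O(\gamma_n^2)),\qquad\eta_n=\eta_{n-1}+\gamma_nP\xi_n+O(\gamma_n^2).\tag{7}$$

### 6.2 Proof of Proposition 1

By (1), Lemma 2 and (M), almost surely,

$$v\cdot\log q_n=-\tfrac12\Gamma_n\,(v\cdot\chi+o(1)).\tag{8}$$

By linearity, this holds for all $v\in N$ at once. Suppose that $q'\in\mathcal L\setminus D$, and take $\lambda\in D$. Then $v=\lambda-q'$ lies in $N$ and $v\cdot\chi<0$, so $(\lambda-q')\cdot\log q_n\to+\infty$. But $\lambda\cdot\log q_n\le0$, and $q'\cdot\log q_n$ is bounded along a subsequence converging to $q'$. This is a contradiction. ∎

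### 6.3 Proof of Theorem 1

Throughout this subsection, $\sum_n\gamma_n^3<\infty$.

**Lemma 3.** *Almost surely, $\sum_n\gamma_n\Lambda_{n-1}^2<\infty$.*

**Proof.** For $\ell>0$, define

$$A_\ell(q)=\{\omega:\Lambda(q\oplus U\omega)\le\ell\},\qquad r_\ell(q)=\operatorname{dist}(0,A_\ell(q)),\qquad F(q)=\frac12\int_0^\infty r_\ell(q)^2\,d\ell .$$

By (4), the set $A_\ell(q)$ is closed and convex. Move $\omega$ at unit speed against the gradient of $\psi_q$. Then $\Lambda(q\oplus U\omega)$ decreases at rate $\|m\|\gtrsim\min(\Lambda,1)$. Hence $A_\ell(q)$ is nonempty and $F(q)$ is finite. Moreover, when $\Lambda(q)=O(1)$, we have $r_\ell(q)\lesssim\log^+(\Lambda(q)/\ell)$, and therefore

$$F(q)+\int_0^\infty r_\ell(q)\,d\ell\lesssim\Lambda(q).\tag{9}$$

Fix $n$ with $\Lambda_{n-1}\le1$. Write $q,m,\Lambda,G$ for the values at date $n-1$, and write $\gamma=\gamma_n$. Put $q'=q\oplus\gamma U\xi_n$, so that $q_n=q'\oplus\rho_n$. By (4), (6) and Lemma 1(a), the numbers $\Lambda$, $\Lambda(q')$ and $\Lambda_n$ are all at most $\ell_0=\kappa(\Lambda+\gamma^2)$, for a constant $\kappa$. Thus $r_\ell$ vanishes at all three beliefs when $\ell\ge\ell_0$.

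*Step 1: from $q$ to $q'$.* Let $\pi_\ell$ be the point of $A_\ell(q)$ nearest to zero. Since $U\mathbf 1\le0$ coordinatewise, $A_\ell(q)$ contains $\pi_\ell+s\mathbf 1$ for all $s\ge0$. Hence $\langle\pi_\ell,\mathbf 1\rangle\ge0$. Convexity of $\psi_q$ gives $\Lambda+\langle m,\pi_\ell\rangle\le\ell$, and $\pi_\ell=0$ if $\ell\ge\Lambda$. Hence $\langle m,\pi_\ell\rangle\le-(\Lambda-\ell)^+$.

Now $r_\ell(q')\le\|\pi_\ell-\gamma\xi_n\|$. Expanding the square and using (5),

$$\tfrac12\mathbb E_{n-1}r_\ell(q')^2\le\tfrac12r_\ell(q)^2-\gamma(\Lambda-\ell)^++O\big(\gamma\|m\|^2r_\ell(q)+\gamma^2\big).$$

Integrating over $(0,\ell_0)$ and using (9), we obtain

$$\mathbb E_{n-1}F(q')\le F(q)-\tfrac12\gamma\Lambda^2+O\big(\gamma\|m\|^2\Lambda+\gamma^2\ell_0\big).$$

*Step 2: from $q'$ to $q_n$.* Let $\tilde q$ be any belief with full support, and put $\delta=\eta(\tilde q)-\eta(\tilde q\oplus\rho_n)$. By Lemma 1(b), $\|\delta\|\lesssim\gamma^2$. The belief $\tilde q\oplus\rho_n\oplus U\delta$ has the same $\eta$ as $\tilde q$. Its coordinates, and those of its projection, differ from the ones for $\tilde q$ by factors $\exp(O(\gamma^2))$. Formula (3) and the inequality $\log(1+ba)\le b\log(1+a)$, valid for $b\ge1$ and $a\ge0$, give

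$$\Lambda(\tilde q\oplus\rho_n\oplus U\delta)\le b\,\Lambda(\tilde q),$$

where $1\le b=1+O(\gamma^2)$ does not depend on $\tilde q$.

Take $\tilde q=q'\oplus U\omega$, with $\omega$ the point of $A_\ell(q')$ nearest to zero. This yields $r_{b\ell}(q_n)\le r_\ell(q')+O(\gamma^2)$. By (9),

$$F(q_n)=\frac b2\int_0^{\ell_0}r_{b\ell}(q_n)^2\,d\ell\le F(q')+O(\gamma^2\ell_0).$$

*Step 3: conclusion.* Squaring (6) and using $\|m\|^2\lesssim\Lambda$ gives

$$\mathbb E_{n-1}\Lambda_n^2\le\Lambda^2-2\gamma\Lambda G+O(\gamma^2\ell_0).$$

Since $G\gtrsim\|m\|^2$, a large constant $\kappa'$ makes $Z_n=F(q_n)+\kappa'\Lambda_n^2$ satisfy

$$\mathbb E_{n-1}Z_n\le Z_{n-1}-\tfrac12\gamma\Lambda^2+O(\gamma^2\Lambda+\gamma^4)\le Z_{n-1}-\tfrac14\gamma\Lambda^2+O(\gamma^3).$$

By Lemma 2, there are almost surely finitely many dates with $\Lambda_{n-1}>1$. At those dates, use the error term $b_{n-1}=\mathbb E_{n-1}Z_n+\gamma_n\Lambda_{n-1}^2$ instead. The claim follows from (RS). ∎

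**Lemma 4.** *Almost surely, the series $\sum_n\gamma_n^2m_{n-1}$ converges.*

**Proof.** All estimates concern dates $n$ so large that $\Lambda_{n-1},\Lambda_n\le1$.

*Step 1: linearization.* Define a positive definite operator on $W$ by

$$K_n\omega=\sum_{\theta\in\Theta^*}\hat q_{n,\theta}\langle u_\theta,\omega\rangle u_\theta .$$

Its eigenvalues are at most $\bar s=\max_\theta\chi_\theta$, but they may be arbitrarily small.

When $\Lambda\le1$, (3) gives $\sum_\theta\hat q_\theta\varphi(y_\theta)\lesssim\Lambda$ and $q(\Theta\setminus\Theta^*)\lesssim\Lambda$. By (2), $m=e^{-\Lambda}K\eta+O(\Lambda)$. Using also $\varphi(y)\gtrsim\min(y^2,|y|)$, we obtain

$$K\eta=m+O(\Lambda),\qquad\hat q_\theta|y_\theta|\lesssim\sqrt{\hat q_\theta\Lambda}+\Lambda.\tag{10}$$

If $W=\{0\}$, then $m=O(\Lambda)$, and the claim follows from Lemma 3 and the Cauchy–Schwarz inequality. Assume otherwise. By (5), (7), (10) and $P\mathbf 1=0$,

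$$\eta_n-\eta_{n-1}=-\gamma_nK_{n-1}\eta_{n-1}+\gamma_n\nu_n+O(\gamma_n\Lambda_{n-1}+\gamma_n^2),\tag{11}$$

where $\nu_n$ now takes values in $W$.

*Step 2: a deterministic multiplier.* Put

$$M_n=\sup_{j\ge n}\frac{\gamma_n^2+\dots+\gamma_j^2}{\gamma_n+\dots+\gamma_j}.$$

Then $\gamma_n\le M_n\leq 1$ and $M_n\to0$. Consider the step function that equals $\gamma_n$ on consecutive intervals of lengths $\gamma_n$. Its squared $L^2$ norm is $\sum_n\gamma_n^3$, and its uncentered maximal function is at least $M_n$ on the $n$-th interval. The Hardy–Littlewood maximal operator is bounded on $L^2(\mathbb R)$, so

$$\sum_n\gamma_nM_n^2<\infty.\tag{12}$$

From now on, $n$ is also so large that $\gamma_j\bar s+\gamma_j^2\le1/2$ for all $j\ge n$. For $s\in(0,\bar s]$, define

$$g_n(s)=\sum_{j>n}\gamma_j^2\prod_{n<i<j}(1-\gamma_is-\gamma_i^2).$$

It satisfies

$$g_{n-1}(s)=\gamma_n^2+(1-\gamma_ns-\gamma_n^2)\,g_n(s).\tag{13}$$

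Write $\Pi_j=\prod_{n\le i<j}(1-\gamma_is-\gamma_i^2)$. Telescoping gives $\sum_{j\ge n}(\gamma_js+\gamma_j^2)\Pi_j\le1$. Since $\Pi_j$ decreases in $j$, Abel summation gives $\sum_{j\ge n}\gamma_j^2\Pi_j\le M_n\sum_{j\ge n}\gamma_j\Pi_j$. Thus $g_{n-1}(s)\le\min(1,M_n/s)$. Also $g_n\le2g_{n-1}$ by (13). Hence

$$g_n(s)\lesssim1,\qquad s\,g_n(s)\lesssim M_n,\qquad\sqrt s\,g_n(s)\lesssim\sqrt{M_n}.\tag{14}$$

The function $g_n$ is convex and decreasing, because it is a sum of products of positive decreasing affine functions. So, for $s<s'$,

$$0\le\frac{g_n(s)-g_n(s')}{s'-s}\le\frac{g_n(s/2)-g_n(s')}{s'-s/2}\le\frac{2g_n(s/2)}{s'}.\tag{15}$$

*Step 3: operator bounds.* We claim that the two operators

$$A=g_n(K_{n-1})\qquad\text{and}\qquad A=\gamma_n^{-2}\big[g_n(K_n)-g_n(K_{n-1})\big]$$

satisfy

$$\|A\|\lesssim1,\qquad\|AK_{n-1}^{1/2}\|\lesssim\sqrt{M_n}.\tag{16}$$

For the first operator, this is (14). For the second, let $f$ and $f'$ be unit eigenvectors of $K_{n-1}$ and $K_n$, with eigenvalues $s$ and $s'$. If $s=s'$, then $\langle f',Af\rangle=0$. Otherwise,

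$$\langle f',Af\rangle=\frac{g_n(s')-g_n(s)}{s'-s}\cdot\frac{\langle f',(K_n-K_{n-1})f\rangle}{\gamma_n^2}.$$

By (7) and Cauchy–Schwarz, the second factor is $O(\sqrt{ss'})$. Then (14) and (15) give $|\langle f',Af\rangle|\lesssim1$ and $\sqrt{\max(s,s')}\,|\langle f',Af\rangle|\lesssim\sqrt{M_n}$. The dimension of $W$ is fixed, so (16) follows.

Next, $\hat q_{n-1,\theta}\|Au_\theta\|^2\le\|AK_{n-1}^{1/2}\|^2$ by the definition of $K_{n-1}$. So (16) implies $\|Au_\theta\|\lesssim\min\big(1,\sqrt{M_n/\hat q_{n-1,\theta}}\big)$. Combine this with (7) and (10). For $i\in\{n-1,n\}$ and any coefficients with $|w_\theta|\lesssim\hat q_{n,\theta}$, we get

$$\Big\|A\sum_{\theta\in\Theta^*}w_\theta\langle u_\theta,\eta_i\rangle u_\theta\Big\|\lesssim\sqrt{M_n\Lambda_i}+\Lambda_i\lesssim M_n+\Lambda_{n-1}.\tag{17}$$

This bound holds even though $\eta_i$ may be large.

*Step 4: telescoping.* Put $Y_n=g_n(K_n)K_n\eta_n$. Since $g_n(K_n)$ is the first operator of Step 3 plus $\gamma_n^2$ times the second, (17) gives $Y_n\to0$.

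Write $K=K_{n-1}$. By (7) and (17),

$$Y_n-g_n(K)K\eta_n=[g_n(K_n)-g_n(K)]K_n\eta_n+g_n(K)(K_n-K)\eta_n=O\big(\gamma_n^2(M_n+\Lambda_{n-1})\big).$$

By (11), (13) and (14),

$$g_n(K)K\eta_n-Y_{n-1}=-\gamma_n^2K\eta_{n-1}+\gamma_n^2g_n(K)K\eta_{n-1}+\gamma_ng_n(K)K\nu_n+O\big(\gamma_nM_n(\Lambda_{n-1}+\gamma_n)\big),$$

because the two terms $\pm\gamma_ng_n(K)K^2\eta_{n-1}$ cancel. Add the two displays, and use (10), (17) and $\gamma_n\le M_n$:

$$Y_n-Y_{n-1}=-\gamma_n^2m_{n-1}+\gamma_ng_n(K_{n-1})K_{n-1}\nu_n+O\big(\gamma_n(M_n^2+\Lambda_{n-1}^2)\big).$$

The last term is summable by (12) and Lemma 3. The middle term is a martingale difference of norm $O(\gamma_nM_n)$, so its series converges by (12) and (M). Since $Y_n\to0$, the lemma follows. ∎

We can now prove the theorem. Fix $v\in N$. By (1) and Lemma 1(a), the increment of $v\cdot\log q_n+\frac12\Gamma_n\,v\cdot\chi$ at date $n$ is

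$$\gamma_n^2\langle a_v,m_{n-1}\rangle+\gamma_n^2\nu_n+O(\gamma_n^2\Lambda_{n-1}+\gamma_n^3).$$

The three series converge almost surely, by Lemma 4, (M) and Lemma 3 respectively. Applying this to a basis of $N$ proves part 3.

Let $S=C^*$ if $\sum_n\gamma_n^2<\infty$, and $S=D$ otherwise. Then $\mathcal L\subseteq S$, by Lemma 2 and Proposition 1. By part 3, $(\lambda-\lambda')\cdot\log q_n$ has a finite limit for all $\lambda,\lambda'\in S$. The set $S$ is the intersection of the simplex with an affine space, so its relative interior consists of its points of maximal support.

Let $\lambda$ be such a point, and let $q'\in\mathcal L$. Along a subsequence converging to $q'$, the sequence $q'\cdot\log q_n$ is bounded. Hence so is $\lambda\cdot\log q_n$. It follows that $q'$ has maximal support too.

Finally, let $q',q''\in\mathcal L$. Computing the limit of $(q'-q'')\cdot\log q_n$ along two subsequences gives

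$$\sum_\theta(q'_\theta-q''_\theta)(\log q'_\theta-\log q''_\theta)=0,$$

where the sum runs over their common support. Every term is nonnegative, so $q'=q''$. This proves parts 1 and 2. ∎

### 6.4 Proof of Theorem 2

**The environment.** Let $X=\{0,1,2\}$, and let $p^*$ be uniform. For $z\in\mathbb C$, define $[z]\in\mathbb R^X$ by $[z](x)=\operatorname{Re}(ze^{2\pi ix/3})$. This identifies $\mathbb C$ with the plane $\{f:E^*f=0\}$, and

$$E^*([z][z'])=\tfrac12\operatorname{Re}(z\overline{z'}),\qquad E^*([z][z'][z''])=\tfrac14\operatorname{Re}(zz'z'').$$

Let $\sigma\in(-1/2,0)$ and $\varepsilon\in(0,1/3)$, both to be chosen later. Put

$$z_1=1,\quad z_2=-1,\quad z_{3},z_4=\sigma\pm i\sqrt{1-\sigma^2},\qquad p_\theta=p^*\big(1+\varepsilon[\tfrac12+z_\theta]\big).$$

The belief $\lambda=(1/4,3/4,0,0)$ has forecast $p^*$. Hence $\bar p=p^*$ and $u_\theta=\varepsilon[\frac12+z_\theta]$. The space $N$ is spanned by $v=(1+\sigma,1-\sigma,-1,-1)$, and

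$$C^*=\Big\{\lambda-rv:0\le r\le\frac1{4(1+\sigma)}\Big\}.$$

States 3 and 4 have probability zero only at the first endpoint. State 1 has probability zero only at the second, and state 2 always has positive probability.

Put $h=[\frac12]$. Since $|z_\theta|=1$,

$$\chi_\theta=2\varepsilon\langle u_\theta,h\rangle+\tfrac38\varepsilon^2.\tag{18}$$

Thus $v\cdot\chi=0$ and $D=C^*$. We also have $\sum_\theta v_\theta z_\theta^2=4(1-\sigma^2)$ and $\sum_\theta v_\theta z_\theta^3=8\sigma(1-\sigma^2)$. With $b=\frac12(1-\sigma^2)$, it follows that

$$\langle a_v,h\rangle=b\varepsilon^2,\qquad\tfrac13\sum_\theta v_\theta E^*u_\theta^3=b\varepsilon^3\big(1+\tfrac43\sigma\big).\tag{19}$$

We track $L_n=v\cdot\log q_n$.

**Lemma 5.** *Assume* (W)*. Suppose that, from some date on, $\gamma_n=\tau_n\beta_n$, where $\beta_n$ is nonincreasing with $T_n=\sum_{j\le n}\beta_j^3\to\infty$, and $\tau_n$ either equals $1$ or alternates between $1$ and $t$. Let $\bar\tau_k$ be the mean of $\tau_n^k$ over a period, and put*

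$$\Delta=\bar\tau_3\big(1+\tfrac43\sigma\big)-\bar\tau_2^2/\bar\tau_1 .$$

*Then $\limsup_n|L_n/T_n-b\varepsilon^3\Delta|\le\kappa\varepsilon^4$ almost surely, where $\kappa$ depends only on $t$ and $\sigma$.*

**Proof.** An initial segment of weights only changes the prior, so we may assume that the pattern holds from the start. For a smooth function $f$, write

$$\mathcal A_n[f]=T_n^{-1}\sum_{j\le n}\beta_j^2f(m_{j-1}).$$

Put $R(m)=m^2/(1+m)$. Since $1/(1+m)=1-m+R$ and $E^*u_\theta=E^*m=0$,

$$\mathbb E_{j-1}d_{j,\theta}=E^*R+\langle u_\theta,R-m\rangle,\quad\text{evaluated at }m_{j-1}.\tag{20}$$

This tends to zero by Lemma 2.

*Step 1: averaging the pattern.* We claim that, for $k=1,2$,

$$T_n^{-1}\sum_{j\le n}\tau_j^k\beta_j^2f(m_{j-1})=\bar\tau_k\mathcal A_n[f]+o(1).\tag{21}$$

In the alternating case, $\tau_j^k-\bar\tau_k$ is a constant times $(-1)^j$. Pairing consecutive terms produces

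$$(\beta_j^2-\beta_{j+1}^2)f(m_j)-\beta_j^2\big(f(m_j)-f(m_{j-1})\big).$$

The first parts are absolutely summable. The difference $f(m_j)-f(m_{j-1})$ is $O(\beta_j)$, and its conditional mean is $o(\beta_j)$ by (20). So the second parts sum to $o(T_n)$ by (M). This proves (21). Monotonicity also gives $\sum_{j\le n}\tau_j^k\beta_j^3=\bar\tau_kT_n+O(1)$ for $k=2,3$.

*Step 2: the average forecast error.* By (8), $L_n=o(\Gamma_n)$. Take $\lambda^\circ\in C^*$ with full support. Then

$$\lambda^\circ\cdot\log q_n=(\lambda^\circ-\hat q_n)\cdot\log q_n+\hat q_n\cdot\log\hat q_n-\Lambda_n=o(\Gamma_n),$$

because $\lambda^\circ-\hat q_n$ is a bounded multiple of $v$. All the logarithms are negative, so $\log q_{n,\theta}=o(\Gamma_n)$ for every $\theta$. Since $\beta_j$ is nonincreasing, summation by parts yields

$$\sum_{j\le n}\beta_j(\log q_{j,\theta}-\log q_{j-1,\theta})=o\Big(\sum_{j\le n}\beta_j\gamma_j^2\Big)=o(T_n).$$

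Expand each increment as $\gamma_jd_{j,\theta}-\frac12\gamma_j^2d_{j,\theta}^2+O(\gamma_j^3)$. We have $\mathbb E_{j-1}d_{j,\theta}^2\to\chi_\theta$, and the martingale terms contribute $o(T_n)$ by (M). Therefore (18), (20) and (21) give

$$\bar\tau_1\big(\mathcal A_n[E^*R]+\langle u_\theta,\mathcal A_n[R-m]\rangle\big)=\bar\tau_2\big(\tfrac3{16}\varepsilon^2+\varepsilon\langle u_\theta,h\rangle\big)+o(1).$$

Averaging over $\theta$ with weights $\lambda_\theta$ shows that $\mathcal A_n[E^*R]=\frac{3\bar\tau_2}{16\bar\tau_1}\varepsilon^2+o(1)$.

In the rest of the proof, constants in $O(\cdot)$ do not depend on $\varepsilon$. Since $|m(x)|\le1/2$ and $R\ge0$, both $\mathcal A_n[\|m\|^2]$ and $\mathcal A_n[R]$ are $O(\varepsilon^2)+o(1)$. Subtract the averaged equation from the equation for each $\theta$. The $u_\theta$ span the plane that contains $m$ and $h$, so

$$\mathcal A_n[m]=-\frac{\bar\tau_2}{\bar\tau_1}\varepsilon h+O(\varepsilon^2)+o(1).$$

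*Step 3: the drift of $L_n$.* By (1) and (19),

$$\mathbb E_{j-1}(L_j-L_{j-1})=\gamma_j^2\Big(\langle a_v,m_{j-1}\rangle+O(\varepsilon^2\|m_{j-1}\|^2)\Big)+\gamma_j^3\Big(b\varepsilon^3\big(1+\tfrac43\sigma\big)+o(1)\Big).\tag{22}$$

The martingale part of $L_n$ is $o(T_n)$ by (M). Summing (22), and using (19), (21), Step 2 and $\|a_v\|=O(\varepsilon^2)$, we obtain $L_n/T_n=b\varepsilon^3\Delta+O(\varepsilon^4)+o(1)$. ∎

**Choice of parameters.** For the constant pattern, $\Delta=\frac43\sigma<0$. For the alternating pattern, $\bar\tau_2^2<\bar\tau_1\bar\tau_3$ by the strict Cauchy–Schwarz inequality. So $\Delta>0$ for that pattern if $\sigma$ is close enough to zero. Fix such a $\sigma$, and then fix $\varepsilon$ so small that $\kappa\varepsilon<b|\Delta|$ for both patterns. By Lemma 5, almost surely, $L_n\to-\infty$ under the constant pattern and $L_n\to+\infty$ under the alternating one.

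**Part 2.** Choose the weights in stages $k=1,2,\dots$. In an odd stage, follow the constant pattern up to a deterministic date $n_k>n_{k-1}$ such that $L_{n_k}\le-k$ with probability at least $1-2^{-k}$. In an even stage, follow the alternating pattern until $L_{n_k}\ge k$ with probability at least $1-2^{-k}$. Such dates exist by the previous paragraph. By the Borel–Cantelli lemma, almost surely,

$$\liminf_nL_n=-\infty,\qquad\limsup_nL_n=+\infty .$$

The resulting weights satisfy (W), so $\mathcal L\subseteq C^*$. The first equality gives a limit point with $q_1q_2=0$, and the second gives one with $q_3q_4=0$. These are the two endpoints of $C^*$. Since $q_n-q_{n-1}\to0$, the set $\mathcal L$ is connected. Hence $\mathcal L=C^*$.

**Part 1.** We use the same construction in stages. In odd stages, we list the unused weights in decreasing order, so Lemma 5 applies with the constant pattern. These stages also ensure that every weight is eventually used. For the even stages, it suffices to show that any finite initial list can be continued so that $L_n\to+\infty$ almost surely.

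We build the continuation in rounds $j=1,2,\dots$. In round $j$, select an infinite family of unused weights with infinite sum and with sum of squares at most $2^{-j}$. This is possible because the weights tend to zero and have infinite sum. If this family were used forever, Lemma 2 would give $\mathbb E\|m_n\|\to0$. Use it only until $\mathbb E\|m_n\|\le2^{-j}$, and call the weights used so far in this round *fillers*. Then use the largest unused weight, which we denote by $\beta_j'$.

Every weight is eventually used, and the fillers are square-summable. Hence $\sum_j(\beta'_j)^3=\infty$. By (1), the fillers make an absolutely convergent contribution to $L_n$. The forecast errors just before the weights $\beta'_j$ have almost surely summable norms. By (22) and (M), the weights $\beta'_1,\dots,\beta'_J$ therefore contribute

$$\Big(b\varepsilon^3\big(1+\tfrac43\sigma\big)+o(1)\Big)\sum_{j\le J}(\beta'_j)^3,$$

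which tends to $+\infty$. We conclude as in part 2. ∎
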